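# The global topology of the Chabauty space of PSL₂(ℝ)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the integral Čech cohomology and the connected components of the space of all closed subgroups of PSL₂(ℝ). We determine the weak homotopy type of the space of torsion-free closed subgroups. It is a wedge of one-point compactified moduli spaces, it is 3-connected, and its fourth homotopy group is ℤ/6.

## 1. Introduction

Let $G=\mathrm{PSL}_2(\mathbb R)$ act on the hyperbolic disc $\mathbb D$. Its closed subgroups form a compact metrizable space $\mathrm{Sub}(G)$, the *Chabauty space*. Here $\Gamma_j\to\Gamma$ if every element of $\Gamma$ is a limit of elements $\gamma_j\in\Gamma_j$, and every accumulation point of such a sequence lies in $\Gamma$. The subspace $\mathcal H$ of torsion-free discrete groups is the space of all complete oriented hyperbolic surfaces, of finite or infinite type, with a unit tangent vector.

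The global topology of a Chabauty space is known for few groups, among them $\mathbb R^2$ [HP] and the Heisenberg group [BHK]. Gelander [Ge, §1] poses the problem for $\mathrm{SL}_2(\mathbb R)$, and it is the subject of [BLL] for $G$. The best previous results known to me are the following.

* Baik and Clavier [BaC] described the closure of the space of cyclic subgroups.
* Biringer, Lazarovich and Leitner [BLL] studied the elementary subgroups and the lattices of one fixed topological type. They proved that the closure of the latter space is simply connected, apart from low-complexity exceptions. They deferred infinite covolume to a sequel.
* Warakkagun [Wa] proved that $\mathcal H$ is path connected.

Let $S$ be a closed orientable hyperbolizable 2-orbifold of genus $g$ with $n$ cone points. The lattices with quotient $S$ form an open subset $M_S\subset \mathrm{Sub}(G)$, which is a connected manifold of dimension $d_S=6g+2n-3$ [BLL, §§3–4]. It is orientable, being a principal circle bundle over a complex orbifold, the universal curve. For $n=0$ we write $M_g$. This is a classifying space for the mapping class group $\mathrm{Mod}_g^1$ of a genus $g$ surface with one boundary component. All coefficients are integral.

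**Theorem A.** *For every $k$,*
$$\check H^k\big(\mathrm{Sub}(G)\setminus\{G\}\big)\cong A^k\oplus\bigoplus_S H_{d_S-k}(M_S),$$
*where $A^0=A^4=\mathbb Z$, $A^2$ is free abelian of countably infinite rank, and $A^k=0$ otherwise. The components of $\mathrm{Sub}(G)$ are the isolated point $G$, the conjugacy classes of cocompact triangle groups, and one component containing everything else.*

A space is $LC^\infty$ if, for every $k$, each neighbourhood $W$ of a point contains a neighbourhood $V$ of that point such that all maps $S^k\to V$ are null-homotopic in $W$.

**Theorem B.** *The space $\mathcal T$ of torsion-free closed subgroups of $G$ is $LC^\infty$. It is weakly homotopy equivalent to the CW complex $\bigvee_{g\ge2}M_g^+$, where $+$ denotes one-point compactification. Hence*
$$\widetilde H_k(\mathcal T)\cong\bigoplus_{g\ge2}H^{6g-3-k}(\mathrm{Mod}_g^1).$$
*Moreover, $\mathcal T$ is 3-connected, $\pi_4(\mathcal T)=\mathbb Z/6$, and $\mathcal T$ is not homotopy equivalent to a CW complex.*

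**Theorem C.** *The space $\mathcal H$ is $LC^\infty$ and simply connected. Its subspace of noncompact surfaces is weakly contractible.*

When torsion is allowed, we determine only the cohomology and the components, not the homotopy type.

**Method.** Theorems B and C use infinite concatenations of homotopies that resemble the zig-zag of Basmajian and Chandran [BC]. They join hyperbolic structures on a fixed infinite-type surface by infinitely many successive finite-dimensional deformations. The concatenation converges because the topology sees only compact pieces.

We work in families and let the topological type vary. There is then no fixed pants decomposition, and our coordinates are the edge lengths of a Strebel differential. For finite type these are the ribbon graph coordinates of [Ha, Ko, Lo]. Theorem A uses positive eigenfunctions, as in [Su], to cut away the distant part of a surface.

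## 2. Proof of Theorem A

A proper closed subgroup of $G$ is discrete or elementary [BLL, §2]. The elementary closed subgroups, which are exactly the metabelian ones, are:

1. the closed subgroups of hyperbolic and parabolic one-parameter groups;
2. the rotation groups about a point, of order $2,3,\dots,\infty$, where $\infty$ means the full circle;
3. the infinite dihedral groups and the full stabilizers of geodesics, all of which we call *dihedral*;
4. the groups $b(\xi,t)$, $0\le t<\infty$, of elements that fix $\xi\in\partial\mathbb D$ and have translation length in $t\mathbb Z$ (any length if $t=0$).

Let $b(\xi,\infty)$ be the parabolic group at $\xi$. The groups $b(\xi,t)$ with $0\le t\le\infty$ form a closed annulus $\mathcal B$.

Let $\mathcal U$ be the closure of the set of discrete groups. It contains families 1–3. It contains neither $G$ nor a group of family 4. Indeed, those groups contain a parabolic and a hyperbolic element with a common fixed point. By Jørgensen's inequality, nearby elements of a discrete group generate an elementary group. In the limit the parabolic would preserve the axis of the hyperbolic, which is impossible.

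Thus $G$ is isolated, and its complement $\mathcal U\cup\mathcal B$ deformation retracts to $\mathcal U$. Consider the compact sets $\mathcal E\subset\mathcal Y\subset\mathcal U$, where $\mathcal E$ consists of families 1–3 and $\mathcal Y=\mathcal U\setminus\bigcup_S M_S$ consists of all non-cocompact closed subgroups.

Fix a Margulis constant $\mu$. For $\Gamma\in\mathcal U$, let $\Gamma^\circ$ be the closed subgroup generated by the elements that move $0$ by less than $\mu$. Then $\Gamma^\circ\in\mathcal E$.

**Lemma 1.** *We have $\check H^k(\mathcal E)=A^k$, and the restriction $\check H^*(\mathcal U)\to\check H^*(\mathcal E)$ is surjective.*

The arXiv version of [BLL] describes the elementary subgroups, up to homotopy, as a union of 2-spheres. The calculation below finds an additional class in degree 4, carried by the dihedral groups, so we do not use that description.

*Proof.* The noncompact one-parameter groups correspond to the non-elliptic lines in $\mathfrak{sl}_2$. They form a closed Möbius band $\mathcal L$. Family 1 is a cone on $\mathcal L$ with the trivial group as vertex. Its complement in $\mathcal E$ is the disjoint union of two open sets: the set $\mathcal E_3\cong\mathbb D\times\{3,4,\dots,\infty\}$ of rotation groups of order at least 3, and the set $\mathcal E_2$ of dihedral groups and groups of order 2. So the reduced cohomology of $\mathcal E$ is $H_c^*(\mathcal E_3)\oplus H_c^*(\mathcal E_2)$. The first summand is $C(\{3,\dots,\infty\},\mathbb Z)$, in degree 2.

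Let $\widehat{\mathcal E}$ be the space of pairs consisting of a geodesic $\alpha$ and a group in $\mathcal E_2$ preserving it. It is a bundle over the space of geodesics. A group in the fibre is determined by its set of half-turn centres, which is a point, an arithmetic progression, or all of $\alpha$. The progressions with a given gap form a circle. These circles shrink to a point as the gap tends to $0$, and accumulate on the line of one-point sets as it tends to $\infty$. The fibre is therefore a closed disc minus a boundary point, and $H_c^*(\widehat{\mathcal E})=0$.

The map $\widehat{\mathcal E}\to\mathcal E_2$ is proper. It is a homeomorphism over the dihedral groups, which form a connected 4-manifold. Over the groups of order 2 it is the projection $\mathbb D\times\mathbb{RP}^1\to\mathbb D$. The exact sequence
$$\cdots\to H_c^k(\mathcal E_2)\to H_c^k(\widehat{\mathcal E})\oplus H_c^k(\mathbb D)\to H_c^k(\mathbb D\times\mathbb{RP}^1)\to\cdots$$
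shows that $H_c^*(\mathcal E_2)$ is $\mathbb Z$, in degree 4. This proves the first claim.

Let $B$ be the open ball of radius $\mu/2$ about $0$. Let $O\subset\mathcal E$ consist of the groups in $\mathcal E_3$ centred in $B$ and the dihedral groups with two distinct half-turn centres in $B$. Then $O$ is open. By the calculation above, $H_c^*(O)$ surjects onto the reduced cohomology of $\mathcal E$. Every $\Delta\in O$ satisfies $\Delta^\circ=\Delta$, and every member of $\mathcal E$ containing $\Delta$ lies in $O$.

Suppose $\Gamma_j\to\Gamma$ in $\mathcal U$ and $\Gamma_j^\circ\to\Delta$. Then $\Gamma^\circ\subset\Delta\subset\Gamma$. If either $\Gamma^\circ$ or $\Delta$ lies in $O$, it follows that $\Delta=\Gamma^\circ$. Hence we get a continuous map $\mathcal U\to O^+$ by sending $\Gamma$ to $\Gamma^\circ$ when $\Gamma^\circ\in O$, and to $\infty$ otherwise. It extends the collapse map $\mathcal E\to O^+$, which proves surjectivity. ∎

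**Lemma 2.** *The restriction $\check H^*(\mathcal Y)\to\check H^*(\mathcal E)$ is injective.*

*Proof.* Consider the positive functions on $\mathbb D$ with $\nabla^2u=2u$ and $u(0)=1$, where $\nabla^2$ is the hyperbolic Laplacian. By Harnack's inequality they form a compact convex set. None has a local maximum. Let $\widetilde{\mathcal Y}$ be the compact space of pairs $(\Gamma,u)$ with $\Gamma\in\mathcal Y$ and $u$ a $\Gamma$-invariant function of this kind.

The projection $\pi:\widetilde{\mathcal Y}\to\mathcal Y$ is onto. Indeed, the Green function $g$ of $2-\nabla^2$ decays like $e^{-2d}$, so $\sum_{\gamma\in\Gamma}g(\cdot,\gamma y)$ converges for discrete $\Gamma$. Normalize the sum at $0$, let $y$ tend to infinity in $\Gamma\backslash\mathbb D$, and take a limit. The nondiscrete members of $\mathcal Y$ are limits of discrete ones. The fibres of $\pi$ are convex, so $\pi^*$ is an isomorphism by the Vietoris–Begle theorem.

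For $1<t\le\infty$, let $\Omega$ be the component of $\{u<t\}$ containing $0$. It is simply connected by the maximum principle. Let $\psi:\mathbb D\to\Omega$ be the Riemann map with $\psi(0)=0$ and $\psi'(0)>0$, and put
$$\Psi_t(\Gamma,u)=\psi^{-1}\,\mathrm{Stab}_\Gamma(\Omega)\,\psi .$$
This closed group preserves $u\circ\psi$, which has no maximum, so it lies in $\mathcal Y$. Also $\Psi_\infty=\pi$.

To prove continuity, let $(\Gamma_j,u_j,t_j)\to(\Gamma,u,t)$. Every compact subset of $\Omega$ eventually lies in $\Omega_j$. Every point of $\partial\Omega\cap\mathbb D$ is a limit of points where $u>t$. Carathéodory's kernel theorem therefore gives $\psi_j\to\psi$. Now check the two conditions for Chabauty convergence.

* If $\psi_j^{-1}\gamma_j\psi_j\to h$, then $\gamma_j(0)\to\psi(h(0))$. A subsequence of $\gamma_j$ then converges to some $\gamma\in\Gamma$ with $\gamma\psi=\psi h$.
* If $\gamma_j\in\Gamma_j$ converge to $\gamma\in\mathrm{Stab}_\Gamma(\Omega)$, then eventually $\gamma_j(0)\in\Omega_j$. So $\gamma_j$ preserves $\Omega_j$, and $\psi_j^{-1}\gamma_j\psi_j\to\psi^{-1}\gamma\psi$.

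Now suppose $t_j\to1$, $u_j\to u$ and $\Psi_{t_j}(\Gamma_j,u_j)\to\Delta$. Since $0$ is not a local maximum of $u$, we have $\operatorname{dist}(0,\partial\Omega_j)\to0$. By Koebe's estimates, $\psi_j\to0$ locally uniformly. Each element of $\Delta$ is thus a limit of elements $\psi_j^{-1}\gamma_j\psi_j$ with $\gamma_j(0)\to0$, and so with $\gamma_j\in\Gamma_j^\circ$. Hence $\Delta$ is metabelian, and $\Delta\in\mathcal E$.

So $\pi$ is homotopic to a map into any given neighbourhood of $\mathcal E$. A Čech class that vanishes on $\mathcal E$ vanishes on a neighbourhood of $\mathcal E$. It is therefore killed by $\pi^*$, and so is zero. ∎

The two lemmas give $\check H^*(\mathcal Y)=A^*$ and an exact sequence
$$0\to\bigoplus_S H_c^k(M_S)\to\check H^k(\mathcal U)\to A^k\to0 .$$
It splits because $A^k$ is free, and Poincaré duality gives the formula in Theorem A.

In particular $\mathcal Y$ is connected. Each noncompact $M_S$ accumulates on $\mathcal Y$, and each compact $M_S$ is a component. Finally, $M_S$ is compact exactly when $S$ is a triangle orbifold. This proves Theorem A. ∎

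## 3. Coordinates on the space of all surfaces

### 3.1. Gluings

Let $\mathbb T=\mathbb R/\mathbb Z$. A *gluing* is a permutation $\sigma$ of an open set $U\subset\mathbb T$, possibly empty, such that:

* every cycle is finite and has length at least 2;
* for each $x\in U$, the pair $\{x+t,\sigma(x)-t\}$ is a cycle for all small $t>0$.

Put $K=K(\sigma)=\mathbb T\setminus U$. The quotient $\Lambda=U/\sigma$ is a locally finite metric graph, possibly noncompact or disconnected, and the map $x\mapsto[x]$ is proper. A cycle of length $k$ gives a point of valence $k$, so $\Lambda$ has no leaves.

Identify $\mathbb D\setminus\{0\}$ with $\mathbb T\times(0,\infty)$ by $\zeta=e^{2\pi i(x+iy)}$. Attach $U\times\{0\}$ and divide by $\sigma$. At a point of valence $k$ this glues $k$ half-discs cyclically. We obtain a Riemann surface $X_\sigma=\mathbb D\cup\Lambda$, with base point $p=0$ and the positive real direction as base direction. The quadratic differential $\varphi=(dx+i\,dy)^2$ is holomorphic away from $p$. Vertical rays ending on $K$ leave every compact set, and $X_\sigma$ is compact exactly when $K=\emptyset$.

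Let $\Sigma$ be the set of isomorphism classes of connected Riemann surfaces, other than the sphere and the plane, with a base point and direction. An injective holomorphic map $f:\mathbb D\to X$ that respects these data is *extremal* if it maximizes $|f'(0)|$.

**Proposition 3.** *The inclusion $\mathbb D\subset X_\sigma$ is the unique extremal map, and $\sigma\mapsto X_\sigma$ is a bijection from gluings to $\Sigma$.*

*Proof.* The vertical line through a bivalent point of $\Lambda$ closes up at $p$ to a simple loop. This loop bounds no disc. Otherwise $\Lambda$ would meet that disc in a finite graph with only one leaf. That graph would contain a circle, which would disconnect $X_\sigma\setminus\Lambda=\mathbb D$.

Hence the boundary of any disc about $p$ meets each such loop at least twice. It also meets each vertical ray ending on $K$. Its $\varphi$-length is therefore at least $|U|+|K|=1$.

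Let $f$ be a competing map. Let $\omega$ be the density of $|f^*\varphi|^{1/2}$, and put $\omega_0=1/(2\pi|\zeta|)$. The length bound gives
$$\iint_{\varepsilon<|\zeta|<1}(\omega-\omega_0)^2\le\iint_{\varepsilon<|\zeta|<1}\omega^2-\frac1{2\pi}\log\frac1\varepsilon\le-\frac1{2\pi}\log|f'(0)|+o(1).$$
So $|f'(0)|\le1$. Equality forces $\omega=\omega_0$, and then $f$ is the inclusion. This also proves that $\sigma\mapsto X_\sigma$ is injective.

For surjectivity we use Strebel's theorem [St, §23]: *every $X\in\Sigma$ has an extremal map $f$, its image has full measure, and $f_*\varphi$ extends holomorphically to $X\setminus\{p\}$.* (Existence is a normal families argument. Varying $f(\mathbb D)$ by compactly supported vector fields on $X\setminus\{p\}$ shows that $f_*\varphi$, extended by zero, is weakly holomorphic. Weyl's lemma gives the rest.)

Extend the height $y$ by zero on $\Lambda=X\setminus f(\mathbb D)$. It is continuous, and $dy=\pm\operatorname{Im}\sqrt\varphi$ where $y>0$. A small $\varphi$-ball about a point of $\Lambda$ consists of $k\ge2$ flat half-discs. On each, with flat coordinate $w$, the function $y$ depends only on $\operatorname{Im}w$. It vanishes at $0$, is positive on a dense set, and has no positive local maximum. Hence $y=\operatorname{Im}w$.

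So $f^{-1}$ maps these open half-discs isometrically to half-discs centred at $k$ distinct points of $\mathbb T$. Taking these points as a cycle defines a gluing $\sigma$ with $X=X_\sigma$. ∎

### 3.2. The topology

Write $X\in\Sigma$ as $\Gamma\backslash D_R$, where $D_R=\{|z|<R\}$ and $1\le R\le\infty$. Normalize so that the extremal map lifts to $F:\mathbb D\to D_R$ with $F(0)=0$ and $F'(0)=1$. Topologize $\Sigma$ by convergence of $R$, Chabauty convergence of $\Gamma$ in $\mathrm{PSL}_2(\mathbb C)$, and locally uniform convergence of $F$.

**Lemma 4.** *The space $\Sigma$ is compact and metrizable. Rescaling identifies the open set $\{R<\infty\}$ with $\mathcal H$.*

*Proof.* Normalized univalent functions form a compact family, so any sequence of triples $(R_j,\Gamma_j,F_j)$ has a subsequential limit $(R,\Gamma,F)$. The set $F_j(\mathbb D)$ contains $D_{1/4}$ and is disjoint from its $\Gamma_j$-translates. So $\Gamma$ is discrete. By Hurwitz's theorem it acts freely on $D_R$, and $F(\mathbb D)$ embeds in the quotient $X$.

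The groups $\Gamma_j$ preserve the metrics $|dz|/(1-|z|^2/R_j^2)$, which converge to a complete metric on $D_R$. Hence a compact subset of $D_R$ that embeds in $X$ also embeds in $X_j$ for large $j$. A competitor beating $F$ would, after restriction to a slightly smaller disc, beat $F_j$. So $F$ is extremal, which proves compactness.

Rescaling is a continuous bijection $\{R<\infty\}\to\mathcal H$. Along a convergent sequence in $\mathcal H$, a fixed disc $r\mathbb D$ embeds in all the quotients, so $R_j\le1/r$. The inverse is therefore continuous. ∎

Call a path in $\Lambda$ *essential* if its image contains a circle or has noncompact closure. For $x\in U$, let $\rho_\sigma(x)>0$ be the infimal length of an essential path starting at $[x]$. Put $\rho_\sigma=0$ on $K$. This function is 1-Lipschitz on $\mathbb T$.

**Proposition 5.** *We have $\sigma_j\to\sigma$ in $\Sigma$ if and only if both of the following hold.*

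**(C1)** *Let $(x_1,\dots,x_k)$ be a cycle of $\sigma$ and let $r>0$ be sufficiently small. For large $j$ there is a $\sigma_j$-invariant union of $k$ intervals $[a_i,b_i]$, converging to the intervals $[x_i-r,x_i+r]$, such that each $\{b_i,a_{i+1}\}$ is a cycle and the image in $\Lambda_j$ is a tree.*

**(C2)** *$\rho_{\sigma_j}(x)\to0$ for every $x\in K(\sigma)$.*

The tree in (C1) has $k$ leaves. Applying (C1) with smaller $r$ shows that it consists of $k$ arcs of length $r+o(1)$ attached to a central tree of length $o(1)$. In particular, $\rho_{\sigma_j}$ is eventually bounded away from zero on each compact subset of $U$.

*Proof.* Suppose $\sigma_j\to\sigma$.

*(C1).* Lift the differentials $\varphi_j$ to $D_{R_j}$. Away from the poles they have locally bounded $L^1$ norms, because the region $\{y\le b\}$ has area $b$. They converge to $\varphi$ on the translates of $F(\mathbb D)$, which are dense. So $\varphi_j\to\varphi$ and $y_j\to y$ locally uniformly away from the poles.

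Let $c$ be the boundary of the $\varphi$-ball of radius $r$ about $[x_1]$. This ball embeds in $X_j$ for large $j$. Near each of the $k$ points of $c\cap\Lambda$, the convergence of $\varphi_j$ and $y_j$ shows that $\Lambda_j$ is a single horizontal arc crossing $c$. So $\Lambda_j$ cuts $c$ into $k$ arcs.

In the half-cylinder of $\sigma_j$, these arcs converge to the semicircles on the intervals $[x_i-r,x_i+r]$. They cut off $k$ disjoint regions. The remaining region contains $p$ and so lies outside $c$. Hence $\Lambda_j$ cuts the inside of $c$ into exactly $k$ regions.

Inside $c$, the graph $\Lambda_j$ contains no circle, since $X_j\setminus\Lambda_j$ is connected. A forest in a disc with $m$ components and $k$ leaves, all on the boundary, has $k-m+1$ complementary regions. Thus $m=1$, proving (C1).

*(C2).* Suppose $\rho_{\sigma_j}(x)>2b$ along a subsequence, where $0<b<1$. We show that $x\in U$. The open $b$-ball about $[x]$ in $\Lambda_j$ is a tree with compact closure. Let $\Omega_j\subset X_j$ be the set of points of height less than 2 lying over this ball. It is simply connected and has area at most 2.

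The segment $I=\{x\}\times[0,1]$ has distance at least $b$ from the boundary of $\Omega_j$. So the annulus $\Omega_j\setminus I$ has modulus at least $b^2/2$. Hence the hyperbolic diameter of $I$ in $\Omega_j$ is bounded independently of $j$.

Lift Riemann maps of $\Omega_j$ to univalent maps $g_j:\mathbb D\to D_{R_j}$ with $g_j(0)=F_j(x,1)$. They omit $0$, so they subconverge by Koebe's estimates. Their images contain a fixed neighbourhood of $F(x,1)$, so the limit is nonconstant and maps into $D_R$. The diameter bound now shows that $F(\{x\}\times(0,1])$ is relatively compact in $D_R$. Thus $x\in U$.

Conversely, (C1) and (C2) pass to subsequences and determine $\sigma$. They determine $U$ through $\rho$, and $\sigma(x)=\lim_j\sigma_j(x+t)+t$ for small $t>0$. Compactness of $\Sigma$ therefore gives convergence. ∎

By (C1), the closed surfaces of each genus form an open subset of $\Sigma$. So the following sets are compact:
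$$\mathcal P=\Sigma\setminus\{\text{tori}\},\qquad \mathcal N=\{\sigma:K(\sigma)\ne\emptyset\}\subset\mathcal P .$$
The complement $\mathcal P\setminus\mathcal H$ is a circle. It consists of the cylinder $\mathbb C/\mathbb Z$ with its possible base directions. The graph of a cylinder is a single open arc.

## 4. Finite-dimensional deformations

### 4.1. Finite gluings

A gluing is *finite* if $K$ has finitely many components and only finitely many cycles have length greater than 2.

A *diagram* $c$ is a graph obtained from the boundary of a polygon with a marked corner by identifying some pairs of sides, reversing orientation. It comes with a closed *deleted* subgraph. This consists of the unpaired sides and some vertices, including all univalent vertices.

Nonnegative edge lengths of total perimeter 1 form a simplex $\Delta_c$. Given $\ell\in\Delta_c$, lay the sides along $\mathbb T$ starting at $0$. Contract each component of the zero-length subgraph. Delete the resulting point if that component meets the deleted subgraph or is not a tree. The identifications at undeleted points define a finite gluing $\Phi_c(\ell)$. Contracting in two stages gives the same result as contracting at once.

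The map $\Phi_c:\Delta_c\to\Sigma$ is continuous by Proposition 5. Indeed, let $\ell_j\to\ell$. A neighbourhood of an undeleted contracted tree gives (C1). Near a deleted point, the graph with lengths $\ell_j$ has a deleted point or a short circle, which gives (C2).

Each finite gluing has a unique minimal diagram. It is obtained by cutting $\mathbb T$ at $0$ and its cycle, at $\partial K$, and at the cycles of length greater than 2. For a minimal diagram, $\Phi_c$ is injective on the open simplex and maps the boundary to gluings with fewer edges. Hence the gluings with at most $m$ edges form a finite CW complex $\Sigma_m$.

For $\mathcal X=\mathcal P$ or $\mathcal N$, the set $\mathcal X_m=\mathcal X\cap\Sigma_m$ is a subcomplex. Give $\mathcal X_\infty=\bigcup_m\mathcal X_m$ the CW topology. Call a map from a compact space to $\mathcal X$ *tame* if it is continuous and its image lies in some $\mathcal X_m$.

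### 4.2. Cutting and shrinking

For a closed set $Z\subset\mathbb T$, let $\sigma\setminus Z$ be the gluing obtained by discarding all cycles that meet $Z$. We call this *cutting*. It does not increase $\rho$.

**Lemma 6.** *Let $\sigma_j\to\sigma$. Suppose every point of $Z\cap U$ is a limit of points of $Z_j$, and every accumulation point in $U$ of points of $Z_j$ lies in $Z$. Then $\sigma_j\setminus Z_j\to\sigma\setminus Z$.*

*Proof.* If a cycle of $\sigma$ misses $Z$, the small trees in (C1) eventually miss $Z_j$ and survive the cutting. If it meets $Z$, these trees eventually meet $Z_j$, however small $r$ is. So after cutting, $\rho$ tends to zero on that cycle. It still tends to zero on $K(\sigma)$. ∎

Next let $J_1,\dots,J_s$ be finite unions of closed intervals, and let $a\in[0,1]^s$. Given a finite gluing, multiply lengths on the image of $J_i\cap U$ in $\Lambda$ by $a_i$, for each $i$. Treat zero lengths as in §4.1. Assuming that the perimeter is still positive, rescale it to 1. We call this *shrinking*. It comes with a monotone map $h:\mathbb T\to\mathbb T$ from old positions to new ones, which carries $K$ into the new set $K$. Its *size* is the measure of the part of $\mathbb T$ whose length was multiplied by a factor less than 1.

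**Lemma 7.** *(a) For fixed $J_i$ and $m$, the shrunken gluing and the map $h$ depend continuously on $(\sigma,a)\in\Sigma_m\times[0,1]^s$, wherever they are defined.*

*(b) Let finite gluings $\sigma_j$ converge to any $\sigma\in\Sigma$. If $\sigma_j'$ is obtained from $\sigma_j$ by a shrinking whose size tends to $0$, then $h_j\to\mathrm{id}$ and $\sigma_j'\to\sigma$.*

*Proof.* (a) Given a convergent sequence, subdivide the diagrams at the endpoints of the $J_i$. After passing to a subsequence, the diagram and the set of sides lying in each $J_i$ are constant, and the lengths converge. Now apply continuity of $\Phi_c$.

(b) The convergence $h_j\to\mathrm{id}$ is immediate. An essential path remains essential or runs into a deleted point, so (C2) persists.

For (C1), take the trees for radii $r$ and $2r$. A contracted component meeting the smaller tree has length $o(1)$. It is therefore a subtree of the interior of the larger tree, and is not deleted. If it contains a leaf of the smaller tree, it is an arc and becomes a bivalent point. So the images under $h_j$ of the intervals in (C1) satisfy (C1) for $\sigma_j'$. ∎

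Both operations preserve $\mathcal P$ and $\mathcal N$. When applied to $\Sigma_m$ with boundedly many intervals, they produce boundedly many edges.

The next lemma turns short essential paths into punctures, continuously in families.

**Lemma 8.** *Let $f:S^k\to\mathcal X$ be tame, and let $0<4(k+1)\delta<1$. For each $z\in S^k$, let $E_z\subset\mathbb T$ be a finite set with $\sum_{x\in E_z}\rho_{f(z)}(x)<\delta$. Then there exist:*

* *a tame homotopy from $f$ to a map $f_1$, through shrinkings of size at most $4(k+1)\delta$, with final monotone maps $h_z$;*
* *finitely many points $z_i$ and continuous functions $\lambda_i:S^k\to[0,1]$ with $\max_i\lambda_i=1$,*

*such that $h_z(E_{z_i})\subset K(f_1(z))$ whenever $z\in\operatorname{supp}\lambda_i$.*

*Proof.* Let $f$ take values in $\mathcal X_m$. Fix $z$ and put $\sigma=f(z)$. Choose essential paths from the points of $E_z\cap U$, of total length less than $\delta$. Let $J_z\subset\mathbb T$ be a small closed metric neighbourhood of the union of their preimages with $K$. We can arrange that $|J_z\cap U|<2\delta$.

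We claim that every $\tau\in\mathcal X_m$ near $\sigma$ has two properties. First, $|J_z\cap U(\tau)|<2\delta$. Second, each $x\in E_z$ either lies in $K(\tau)$ or starts an essential path inside the image of $J_z$.

Let $\tau_j\to\sigma$ in $\mathcal X_m$. The measure bound follows by passing to a constant diagram. For the second property there are three cases.

* If $x\in K(\sigma)$, then either $x\in K(\tau_j)$ or (C2) gives an essential path of length $o(1)$. Along this path $\rho_{\tau_j}=o(1)$, so by (C1) its preimage lies in $J_z$.
* If the chosen path from $x$ is compact and contains a circle, (C1) gives nearby paths in $\Lambda_j$ that contain circles.
* Otherwise, use (C1) to follow the chosen path until it is very close to $K(\sigma)$. Continue along $\mathbb T$ to a point of $K(\sigma)$ and use the first case. If the path runs into $K(\tau_j)$ earlier, it is already essential.

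This proves the claim. It implies that contracting the image of $J_z$ in $\tau$ deletes every point of $E_z$.

Choose a finite open cover $\{O_i\}$ of $S^k$, of multiplicity at most $k+1$, and points $z_i$ such that the claim for $z_i$ holds on $f(O_i)$. Choose continuous $\chi_i,\lambda_i:S^k\to[0,1]$ with $\operatorname{supp}\chi_i\subset O_i$, with $\chi_i=1$ on $\operatorname{supp}\lambda_i$, and with $\max_i\lambda_i=1$. At time $t$, shrink $f(z)$ along the sets $J_{z_i}$ with factors $1-t\chi_i(z)$. At most $k+1$ indices are active at each point, and each contributes less than $4\delta$ to the size. ∎

### 4.3. Filling tame spheres

**Proposition 9.** *Let $\mathcal X=\mathcal P$ or $\mathcal N$. Finite gluings are dense in $\mathcal X$. For every $k\ge0$, every open neighbourhood $W$ of a point $\sigma\in\mathcal X$ contains a neighbourhood $V$ of $\sigma$ such that each tame map $S^k\to V$ has a tame null-homotopy in $W$.*

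*Proof.* By Lemma 6 with $Z=\emptyset$, there are $0<\varepsilon<1/4$ and a neighbourhood $V_1$ of $\sigma$ with the following property. Cutting any $\tau\in V_1$ along any closed set within distance $2\varepsilon$ of $K=K(\sigma)$ gives a point of $W$.

Choose a finite $\varepsilon$-dense subset $E$ of $K$, and put
$$Z=\bigcup_{x\in E}[x-2\varepsilon,x+2\varepsilon].$$
The closure of $\mathbb T\setminus Z$ is compact in $U$. So $\sigma\setminus Z\in W$ is finite, which proves density.

Apply (C1) to finitely many cycles whose intervals cover this compact set. The resulting trees have boundedly many leaves. So there is an $m$ such that $\tau\setminus Z\in\mathcal X_m$ for all $\tau$ near $\sigma$. Since $\mathcal X_m$ is a finite CW complex, $\sigma\setminus Z$ has a neighbourhood $V^*$ in $\mathcal X_m$ that contracts within $W\cap\mathcal X_m$. By Lemma 6, there is a neighbourhood $V_2\subset V_1$ of $\sigma$ such that $\tau\setminus Z\in V^*$ for all $\tau\in V_2$.

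By Lemma 7(b), choose $\delta$ and $V$ such that every shrinking of size at most $4(k+1)\delta$ of a finite gluing in $V$ lies in $V_2$ and moves points of $\mathbb T$ by less than $\varepsilon$. By (C2), make $V$ smaller so that $\sum_{x\in E}\rho_\tau(x)<\delta$ for all $\tau\in V$.

Let $f:S^k\to V$ be tame. Lemma 8, with $E_z=E$, deforms $f$ inside $V_2$ to a map $f_1$ with $h_z(E)\subset K(f_1(z))$ for all $z$. Now cut $f_1(z)$ along intervals that grow linearly from the points $h_z(x)$ to $[x-2\varepsilon,x+2\varepsilon]$, for $x\in E$. At time zero this does nothing. By Lemma 6 it is a tame homotopy. It stays in $W$ and ends in $V^*$, which contracts tamely in $W$. ∎

**Proposition 10.** *The spaces $\mathcal N_\infty$ and $\mathcal N_\infty\cap\mathcal H$ are weakly contractible.*

*Proof.* Let $f:S^k\to\mathcal N$ be tame. Apply Lemma 8 with $E_z=\{x_z\}$, where $x_z$ is any point of $K(f(z))$. At time $t$, cut $f_1(z)$ along the closed intervals with centres $h_z(x_{z_i})$ and radii $t\lambda_i(z)$, for those $i$ with $z\in\operatorname{supp}\lambda_i$.

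The centres lie in $K(f_1(z))$, so Lemma 6 shows that this is a tame homotopy starting at $f_1$. At time 1, one of the intervals covers $\mathbb T$. So the homotopy ends at the empty gluing.

If $f$ takes values in $\mathcal H$, choose $\delta$ so small that the shrinking stays in $\mathcal H$. This is possible by Lemma 7(b) and compactness. Cutting passes to an open subsurface, so it preserves hyperbolicity. ∎

## 5. The zig-zag argument

The next lemma uses an infinite concatenation resembling the zig-zag of [BC]. Its skeleton-by-skeleton step is classical; compare [EW].

**Lemma 11.** *Let $\mathcal X=\mathcal P$ or $\mathcal N$. Then $\mathcal X$ is $LC^\infty$. For every open $O\subset\mathcal X$, the map $O\cap\mathcal X_\infty\to O$ is a weak homotopy equivalence.*

*Proof.* Fix a metric on $\mathcal X$. By compactness and Proposition 9, in each dimension, sufficiently small tame spheres bound uniformly small tame balls. Induction over skeleta gives the following statement.

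(∗) For all $n$ and $\varepsilon>0$ there is $\delta>0$ with this property. Let $L$ be a finite simplicial complex of dimension at most $n$, and let $L_0$ be a subcomplex containing all vertices. Let $f:L_0\to\mathcal X$ be tame, with $\operatorname{diam}f(s\cap L_0)<\delta$ for every simplex $s$. Then $f$ has a tame extension to $L$ with $\operatorname{diam}f(s)<\varepsilon$ for every $s$.

Let $f:L\to\mathcal X$ be any continuous map that is tame on a subcomplex $A$. Subdivide $L$ finely, approximate the values at the other vertices by finite gluings, and apply (∗). This shows that $f$ is a uniform limit of tame maps $f_j$ that agree with it on $A$.

Next apply (∗) to $L\times[0,1]$, with $L$ finely subdivided and all vertices at the two ends. This shows that two sufficiently close tame maps that agree on $A$ are joined by a small tame homotopy relative to $A$. After passing to a subsequence, we can join $f_j$ to $f_{j+1}$ by a homotopy whose tracks have diameter less than $2^{-j}$.

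Concatenate these infinitely many homotopies on $[0,1)$. The result extends continuously by $f$ at time 1. Thus $f$ is homotopic relative to $A$ to a tame map, by an arbitrarily small homotopy.

Applied to small spheres, together with Proposition 9, this proves $LC^\infty$. Applied to balls in $O$ with tame boundary, it proves the weak equivalence. ∎

## 6. Proofs of Theorems B and C

The torsion-free groups in $\mathcal U$ form the compact space $\overline{\mathcal H}=\mathcal H\cup\mathcal L$. The space $\mathcal T=\overline{\mathcal H}\cup\mathcal B$ deformation retracts to it. It remains to compare $\overline{\mathcal H}$ with $\mathcal P$.

**Lemma 12.** *Some neighbourhood of $\mathcal L$ in $\overline{\mathcal H}$ can be deformed into $\mathcal L$ by a homotopy that fixes $\mathcal L$ pointwise.*

*Proof.* For $\Gamma\in\mathcal H$ near $\mathcal L$, the base point lies in a component $\Theta$ of the $\mu$-thin part, with primitive generator $\gamma$. Write $\langle\gamma\rangle\backslash\mathbb D$ as a flat cylinder $\mathbb T\times(-m_-,m_+)$, with the base point at height $0$. One of $m_\pm$ may be infinite. The lift of $\Theta$ omits only an annulus of modulus at most $c_0=\pi/(2\mu)$ at each end.

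The one-parameter group through $\gamma$ is a continuous function of two quantities: the ratio $m_-/(m_-+m_+)\in[0,1]$, and the angle between the base vector and the horizontal direction. A sequence $\Gamma_j$ converges to $L\in\mathcal L$ exactly when $\min m_\pm\to\infty$ and these one-parameter groups converge to $L$.

For $s\ge1$, stretch every thin component by the factor $s$ in the vertical direction. Let $w:\mathbb D\to\mathbb D$ solve the lifted Beltrami equation. Normalize it so that $w(0)=0$ and its derivative at $0$ preserves the horizontal direction. Put $Q_s\Gamma=w\Gamma w^{-1}$.

When $(\Gamma_j,s_j)\to(\Gamma,s)$ with $\Gamma\in\mathcal H$, the Beltrami coefficients converge almost everywhere. Hence the solutions converge locally uniformly, up to rotation. Near $0$ each solution is a holomorphic function of the explicit stretch, so the normalization is continuous too. Thus $Q_s\Gamma$ is continuous in $(\Gamma,s)$.

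The stretched copy of $\Theta$ embeds conformally and essentially in the new annular cover. By normal families, such embeddings of longer and longer cylinders converge to isometries near the base point. So, for large $\min m_\pm$ and all $s$, the horizontal circle through the base point stays within height 1 of the base point. The base angle changes by $o(1)$.

Compare the moduli of the two sides of this circle. The embedded stretched cylinder gives a lower bound, and $s$-quasiconformality gives an upper bound:
$$s(m_\pm-c_0)-1\le m_\pm(Q_s\Gamma)\le s\,m_\pm+1 .$$
Define $Q_s$ to be the identity on $\mathcal L$. On a small neighbourhood $V_0$ of $\mathcal L$, we conclude:

* $\sup_s\operatorname{dist}(Q_s\Gamma,\Gamma)\to0$ as $\Gamma$ approaches $\mathcal L$;
* $Q_s(V_0)$ approaches $\mathcal L$ uniformly as $s\to\infty$.

Now use a second zig-zag. Choose neighbourhoods $V_0\supset V_1\supset\cdots$ shrinking to $\mathcal L$, such that tracks starting in $V_n$ have diameter less than $2^{-n}$ for $n\ge1$. At stage $n$, run $Q_s$ from $s=1$ until it has carried $V_n$ into $V_{n+1}$. The infinite concatenation converges uniformly to the required deformation. ∎

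**Proof of Theorem B.** The inclusion $\mathcal H\subset\mathcal P$ extends to a continuous map $q:\overline{\mathcal H}\to\mathcal P$. Indeed, if $\Gamma_j\to L\in\mathcal L$, then $R_j\to\infty$ by Lemma 4. So every limit in $\mathcal P$ is a cylinder. Its translation direction must be the tangent line to the orbit $L\cdot0$ at $0$, and this determines the cylinder.

On the Möbius band $\mathcal L$, the map $q$ is the interval bundle projection onto the circle of cylinders, which is a homotopy equivalence. By compactness, $\mathcal P$ is the pushout of $\overline{\mathcal H}$ along this projection. Lemma 12 shows that $\mathcal L\subset\overline{\mathcal H}$ is a cofibration. Hence $q$ is a homotopy equivalence.

By Lemma 11, $\mathcal P$ is weakly equivalent to $\mathcal P_\infty$. By Proposition 10, the subcomplex $\mathcal N_\infty$ is contractible. Each $M_g$ is a finite union of cells, and its closure lies in $M_g\cup\mathcal N_\infty$. Therefore
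$$\mathcal T\simeq\overline{\mathcal H}\simeq\mathcal P\simeq_w\mathcal P_\infty\simeq\mathcal P_\infty/\mathcal N_\infty=\bigvee_{g\ge2}M_g^+ .$$
Poincaré duality gives the homology formula.

The graph of a closed surface of genus $g$ has at least $2g$ edges, so the cells of $M_g$ have dimension at least $2g-1$. Thus $\mathcal T$ is 2-connected, and only genus 2 contributes to $H_3$ and $H_4$. By [ABE], the homology of $\mathrm{Mod}_2^1$ in degrees 0 to 4 is
$$\mathbb Z,\quad\mathbb Z/10,\quad\mathbb Z/2,\quad\mathbb Z\oplus\mathbb Z/2,\quad\mathbb Z/6,$$
and it vanishes in higher degrees. So $H_3(\mathcal T)=H^6(\mathrm{Mod}_2^1)=0$ and $H_4(\mathcal T)=H^5(\mathrm{Mod}_2^1)=\mathbb Z/6$. The Hurewicz theorem gives $\pi_3=0$ and $\pi_4=\mathbb Z/6$.

The space $\mathcal T$ is $LC^\infty$ at points of $\mathcal H$ by Lemma 11. It is locally contractible at points of the surface $\mathcal L\cup\mathcal B$ by Lemma 12.

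Finally, a compact space with the homotopy type of a CW complex is dominated by a finite complex. This is impossible here, since $H_{6g-3}(\mathcal T)\ne0$ for every $g\ge2$. ∎

**Proof of Theorem C.** Lemma 11 shows that $\mathcal H$ is $LC^\infty$. Together with Proposition 10, it shows that $\mathcal N\cap\mathcal H$ is weakly contractible. It also reduces simple connectivity of $\mathcal H$ to that of $\mathcal P_\infty\cap\mathcal H$.

This space is obtained from $\mathcal N_\infty\cap\mathcal H$ by successively attaching sets $\Delta_c\setminus Z_c$ along $\partial\Delta_c\setminus Z_c$. Here $c$ is the minimal diagram of a closed surface, so $\dim\Delta_c\ge3$, and $Z_c$ is the union of the faces that map to cylinders.

Every vertex of $c$ has valence at least 3, except possibly the marked one. The graph of a cylinder has only bivalent points. So on $Z_c$, either a single edge has positive length, or exactly the two edges at the marked bivalent vertex do. Thus $Z_c$ consists of vertices and at most one edge of $\Delta_c$.

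It follows that $\partial\Delta_c\setminus Z_c$ is path connected, while $\Delta_c\setminus Z_c$ is convex. These attachments add no components and no generators to the fundamental group. Since $\mathcal N_\infty\cap\mathcal H$ is simply connected, so is $\mathcal H$. ∎
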